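\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Cu}{C^*_{\mathrm{u}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cor}{\mathrm{cor}}
\newcommand{\wt}{\widetilde}

\title[Ghost ideals and local reflexivity]
{Ghost ideals, random expanders, and local reflexivity of uniform Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

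\begin{abstract}
We locate the obstruction to local reflexivity of uniform Roe algebras.
It is proved that a uniformly locally finite coarse space has property A if and only if the extension of its uniform Roe corona by the compact operators locally splits.
The same holds for every ideal between the compact operators and the ghosts.
The obstruction need not be visible in the ideal or in the quotient: we construct an expander sequence whose uniform Roe corona is exact and whose ghost ideal is of type I.
The proofs use the solution of the Kadison--Singer problem and a resampling argument for random regular graphs.
\end{abstract}

\maketitle

\section{Introduction}

Expander sequences are the standard examples of spaces without Yu's property A.
The failure of property A can be read from the uniform Roe algebra $\Cu(X)$.
By Skandalis, Tu, and Yu \cite[Theorem 5.3]{STY}, the space $X$ has property A exactly when this algebra is nuclear.

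Sako showed that far weaker approximation properties fail as well.
In \cite[Theorem 1.1]{SakoWeak} he proved that $\Cu(X)$ is not locally reflexive if $X$ is a sequence of weak expander spaces.
In \cite{SakoFD} he extended this to every space of bounded geometry without property A.

In a locally reflexive C$^*$-algebra, every ideal gives a locally split extension.
Sako's proofs find one ideal which does not.
It is the kernel of a representation at infinity, and it depends on the choice of a limit measure.
On the other hand, $\Cu(X)$ has two canonical ideals, the ideal $\K$ of compact operators and the ideal $\G$ of ghosts.
Our first theorem shows that each of them detects property A by itself.
All tensor products of C$^*$-algebras in this paper are minimal.

\begin{theorem}\label{TheoremSplit}
Let $X$ be a uniformly locally finite coarse space and let $J$ be an ideal of $B = \Cu(X)$ with $\K \subseteq J \subseteq \G$.
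The following conditions are equivalent:
\begin{enumerate}
\item The space $X$ has property A.
\item The quotient $B/J$ has the local lifting property.
\item The extension $0 \to J \to B \to B/J \to 0$ locally splits.
\item The sequence $0 \to J \otimes B \to B \otimes B \to (B/J) \otimes B \to 0$ is exact.
\end{enumerate}
\end{theorem}

Local reflexivity implies (3), and weak expander sequences do not have property A \cite[Corollary 6.3]{SakoWeak}.
So Theorem \ref{TheoremSplit} contains both of Sako's theorems on local reflexivity.
If $X$ is coarsely connected, then $\K$ is the smallest non-zero ideal of $\Cu(X)$.

One would like to go further and prove that the uniform Roe corona $\Cu(X)/\K$, or the ghost ideal, is itself not locally reflexive when property A fails.
Our second theorem shows that both statements are false, even for expanders.

\begin{theorem}\label{TheoremRandom}
For every $d \ge 3$, there exists an expander sequence $X = \bigsqcup_{m=1}^\infty X_m$ of $d$-regular graphs with the following properties:
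\begin{enumerate}
\item The corona $\Cu(X)/\K$ is exact, and hence locally reflexive.
\item The ghost ideal $\G$ is generated by the projection onto the functions which are constant on each $X_m$. It is Morita equivalent to $\ell_\infty \mathbb{N}$, and hence of type I and nuclear.
\end{enumerate}
\end{theorem}

For this space, every ideal $J$ in Theorem \ref{TheoremSplit} is nuclear and every quotient $\Cu(X)/J$ is exact.
Only the extension carries the obstruction.

\begin{corollary}\label{CorollaryJust}
There exists a metric space of bounded geometry whose uniform Roe algebra is not locally reflexive, while its quotient by every non-zero ideal is exact.
\end{corollary}

We recall the closest earlier work.
The states on the diagonal of $X \times X$ used for Theorem \ref{TheoremSplit} come from \cite{SakoWeak, SakoFD}.
The construction of ghosts by functional calculus is due to Roe and Willett \cite{RW}.
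Recently, Deng and Tian \cite{DT} and Fu, Li, and Zhang \cite{FLZ} characterized property A by the equality of the maximal and reduced uniform Roe algebras, and \cite{FLZ} also treats the quasi-local algebra.
Both papers choose signs by the method of Marcus, Spielman, and Srivastava, and we use the same discrepancy theorem as \cite{FLZ}.
Here it serves to make products of ghosts compact.

Non-exact extensions of exact C$^*$-algebras by the compact operators were first constructed by Kirchberg \cite{Kirchberg}.
Guo, Qian, and Wang \cite{GQW} gave a criterion for $\G$ to be generated by the averaging projection, and classified the ideals of $\Cu(X)$ under this hypothesis.
Theorem \ref{TheoremRandom} provides expanders to which their classification applies.
For random permutations with matrix coefficients fixed in advance, Bordenave and Collins \cite{BC} proved that there are no non-trivial outlying eigenvalues.
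In a uniform Roe algebra the coefficients vary from vertex to vertex and are chosen after the graph, so a different argument is needed.
Ours combines the cavity method on trees with counting.
Counting was used for eigenvectors of random regular graphs by Backhausz and Szegedy \cite{BS}.

Section \ref{SectionPreliminary} collects definitions and known results.
Theorem \ref{TheoremSplit} is proved in Section \ref{SectionSplit}.
In Section \ref{SectionRandom}, we choose the expander sequence.
In Section \ref{SectionEigen}, we study eigenvectors whose eigenvalues exceed the norm on the universal cover.
This is the main step toward Theorem \ref{TheoremRandom}, which is proved in Section \ref{SectionProof}.
The last section lists problems which remain open.

\section{Preliminary on coarse spaces and operator algebras}\label{SectionPreliminary}

\subsection{Coarse space and property A}
Our terminology follows \cite{Roe, SakoWeak}.
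Coarse spaces are not assumed to be connected.
A sequence of finite connected graphs of bounded degree is regarded as a coarse space in which different graphs are at infinite distance.

A uniformly locally finite coarse space $X$ has \emph{property A} if for every controlled set $T$ and every $\epsilon > 0$, there exists a positive definite kernel $\kappa$ on $X$ with controlled support such that $\kappa(x,x) = 1$ for all $x$ and $|1 - \kappa| \le \epsilon$ on $T$.
In this case $\Cu(X)$ is nuclear.
See \cite{STY} for metric spaces and \cite{SakoCoarse} for coarse spaces.

\subsection{Compact operators and ghosts}
The algebra $\Cu(X)$ is the norm closure of the bounded operators on $\ell_2 X$ whose matrices have controlled support.
Let $\K$ be the ideal of its compact elements.
An element of $\Cu(X)$ is a \emph{ghost} if its matrix coefficients vanish at infinity on $X \times X$.
The ghosts form an ideal $\G$ containing $\K$.
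If $g$ is a ghost, then so is $g^* g$, and therefore $\|g \delta_x\| \to 0$ as $x$ leaves finite sets.

\subsection{Local splitting and exactness}
Let $J$ be an ideal of a unital C$^*$-algebra $B$.
The extension $0 \to J \to B \to B/J \to 0$ \emph{locally splits} if every finite dimensional operator system in $B/J$ has a unital completely positive lifting to $B$.
This holds if $B$ is locally reflexive or if $B/J$ has the local lifting property.
A locally split extension remains exact after tensoring with any C$^*$-algebra \cite[Theorem 3.2 and Proposition 5.3]{EH}.

Nuclear C$^*$-algebras have the local lifting property, and exact ones are locally reflexive.
Both nuclearity and exactness pass to quotients.
See \cite{BO} for these facts.
We also use the following form of the local characterization of exactness by Kirchberg and Pisier.

\begin{proposition}[{\cite[Chapter 17]{Pisier}}]\label{PropositionExact}
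Let $Q$ be a C$^*$-algebra with a directed family of finite dimensional subspaces whose union is dense.
Suppose that for every member $E$ and every $\epsilon > 0$, there exists a complete contraction $\Phi$ from $E$ to a nuclear C$^*$-algebra such that
$\|(\Phi \otimes \id)(x)\| \ge (1 - \epsilon)\|x\|$ for all $k$ and all $x \in E \otimes \M_k$.
Then $Q$ is exact.
\end{proposition}

\section{Failure of local splitting}\label{SectionSplit}

\subsection{Weighted weak expanders}
The first lemma is a weighted version of the known fact that a space without property A contains weak expanders (\cite{Elek, SakoWeak}; see also \cite[Section 2]{FLZ}).
We include a short proof.
Denote by $P_Y$ the projection onto $\ell_2 Y$.

\begin{lemma}\label{LemmaWeighted}
Suppose that $X$ does not have property A.
Then there exist a symmetric controlled set $T$, a number $\rho < 1$, disjoint finite sets $W_n \subseteq X$, and symmetric matrices $a_n$ on $W_n$ with non-negative entries supported on $T \setminus \Delta_X$ such that
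\begin{enumerate}
\item $\|a_n\| = 1$, and $a_n \xi_n = \xi_n$ for a non-negative unit vector $\xi_n \in \ell_2 W_n$,
\item $\|P_Y a_n P_Y\| \le \rho$ for every $Y \subseteq W_n$ with $\sharp(Y) \le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $T$ and $0 < \epsilon < 1$ for which the kernel in the definition of property A does not exist.
We may assume that $T$ is symmetric and contains the diagonal $\Delta_X$.
Regard $T \setminus \Delta_X$ as the edge set of a graph on $X$, of degree at most $d$.
Call a finite set $V$ \emph{$s$-fragile} if there is a random partition of $V$ into sets of at most $s$ points which cuts each edge inside $V$ with probability at most $\epsilon$.

We claim that for every finite set $Z$ and every $s$, some finite subset of $X \setminus Z$ is not $s$-fragile.
Suppose otherwise.
For a finite set $V \supseteq Z$, take such a random partition of $V \setminus Z$, and merge $Z$ with all parts adjacent to it.
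Then split each part into its connected components.
No new edge is cut, and the parts have at most $s' = s + \sharp(Z)(1 + ds)$ points.
Let $\kappa_V(x,y)$ be the probability that $x$ and $y$ lie in the same part.
This kernel is positive definite, supported on $T^{\circ s'}$, equal to $1$ on the diagonal, and at least $1 - \epsilon$ on $T \cap V^2$.
A pointwise accumulation point as $V$ increases to $X$ contradicts the choice of $T$ and $\epsilon$.

Suppose that $W_1, \dots, W_{n-1}$ have been chosen, and take a finite set $V$ disjoint from them which is not $n$-fragile.
By the minimax theorem, there is a probability measure $c$ on the edges inside $V$ such that every partition of $V$ into sets of at most $n$ points cuts edges of total weight greater than $\epsilon$.
Write $c(Y, Y') = \sum_{x \in Y, y \in Y'} c(x,y)$, so that $c(V,V) = 2$.
Starting from $W = V$, remove from $W$ non-empty sets $Y$ with $\sharp(Y) \le n$ and $c(Y, W \setminus Y) \le \frac{\epsilon}{2} c(Y, V)$ as long as possible.
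If this exhausted $V$, the resulting partition would cut weight at most $\epsilon$.
So the process stops at a non-empty set $W_n$.
With $\mu(x) = c(\{x\}, W_n)$, we have
\begin{equation}\label{EqExpansion}
c(Y, W_n \setminus Y) > \frac{\epsilon}{2}\, \mu(Y), \qquad \emptyset \ne Y \subseteq W_n, \ \sharp(Y) \le n.
\end{equation}
In particular, $\mu$ is strictly positive on $W_n$.

Put $a_n(x,y) = c(x,y)/\sqrt{\mu(x)\mu(y)}$.
This matrix fixes $\sqrt{\mu}$, and (1) follows from the Schur test.
Let $f \ge 0$ be supported on at most $n$ points and satisfy $\sum \mu f^2 = 1$.
Put $t = \langle a_n \sqrt{\mu} f, \sqrt{\mu} f \rangle$.
Summing over the edges in $W_n$, we have $\sum c(x,y)(f(x) \pm f(y))^2 = 1 \pm t$.
By \eqref{EqExpansion} for the level sets of $f^2$ and the Cauchy--Schwarz inequality,
\[
\frac{\epsilon}{2} \le \sum c(x,y) \left| f(x)^2 - f(y)^2 \right| \le \sqrt{1 - t^2}.
\]
Since $a_n$ has non-negative entries, (2) holds with $\rho = \sqrt{1 - \epsilon^2/4}$.
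\end{proof}

\subsection{Signs which separate ghosts}
We use the refinement by Kyng, Luh, and Song of the solution of the Kadison--Singer problem \cite{MSS}.

\begin{theorem}[\cite{KLS}]\label{TheoremKLS}
For vectors $u_1, \dots, u_l \in \C^k$, there exist signs $\sigma_i \in \{\pm 1\}$ such that
$\| \sum_i \sigma_i u_i u_i^* \| \le 4 \| \sum_i (u_i u_i^*)^2 \|^{1/2}$.
\end{theorem}

\begin{lemma}\label{LemmaSigns}
Let $W = \bigsqcup W_n$ be a disjoint union of finite sets.
Let $g_1, g_2, \dots$ be elements of $\prod_n \mathbb{B}(\ell_2 W_n)$ such that $\lim_n \max_{x \in W_n} \|g_j \delta_x\| = 0$ for every $j$.
Then there exists a function $\sigma \colon W \to \{\pm 1\}$ such that $g_i \sigma g_j^*$ is compact for all $i$ and $j$.
\end{lemma}

\begin{proof}
We may assume that $\|g_j\| \le 1$.
The operator $h = \sum_j 2^{-j} g_j^* g_j = \bigoplus_n h_n$ is a positive contraction, and $t_n = \max_{x \in W_n} h_n(x,x)$ tends to $0$.
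The vectors $u_x = h_n^{1/2} \delta_x$, $x \in W_n$, satisfy
$\sum_x (u_x u_x^*)^2 \le t_n h_n \le t_n$.
Theorem \ref{TheoremKLS} gives signs $\sigma$ on $W_n$ with $\|h_n^{1/2} \sigma h_n^{1/2}\| \le 4 \sqrt{t_n}$.
Thus $h^{1/2} \sigma h^{1/2}$ is compact.
Since $g_j^* g_j \le 2^j h$, we can write $g_j = c_j h^{1/2}$ with $c_j$ bounded.
Hence $g_i \sigma g_j^* = c_i h^{1/2} \sigma h^{1/2} c_j^*$ is compact.
\end{proof}

\subsection{Proof of Theorem \ref{TheoremSplit}}
A single element of $B \otimes B$ works for all the ideals.

\begin{proposition}\label{PropositionWitness}
Suppose that $X$ does not have property A, and put $B = \Cu(X)$.
There exist $z \in B \otimes B$ and a state $\Omega$ of $B \otimes B$ such that the image of $z$ in $(B/\K) \otimes B$ is zero, $\Omega(z) = 1$, and $\Omega$ vanishes on $\G \otimes B$.
\end{proposition}

\begin{proof}
Take the data in Lemma \ref{LemmaWeighted}.
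Put $W = \bigsqcup W_n$ and $a = \bigoplus a_n$, extended by zero outside $W$.
The support of $a$ is a graph of bounded degree, so it is a disjoint union of finitely many matchings.
Let $v_1, \dots, v_N \in B$ be their adjacency matrices, and let $a^{(i)}$ be the entrywise product of $a$ and $v_i$.
Define a self-adjoint element and unit vectors by
\[
b = \sum_{i=1}^N a^{(i)} \otimes v_i \in B \otimes B, \qquad
\Xi_n = \sum_{x \in W_n} \xi_n(x)\, \delta_x \otimes \delta_x.
\]
On the span of the vectors $\delta_x \otimes \delta_x$, the operator $b$ acts as $a$.
Thus $b\, \Xi_n = \Xi_n$.

Regard $\zeta \in \ell_2 X \otimes \ell_2 X$ as an $\ell_2 X$-valued function of the first variable.
Then $\|(b\zeta)(x)\| \le \sum_{x'} a(x,x') \|\zeta(x')\|$.
It follows that $\|b\| \le 1$.
It also follows that for a fixed integer $p$, for large $n$, and for all $x \in W_n$ and $\eta \in \ell_2 X$,
\[
\|b^p (\delta_x \otimes \eta)\| \le \|a^p \delta_x\| \|\eta\| \le \rho^p \|\eta\|.
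\]
Indeed, for large $n$ the ball of radius $p$ around $x$ has at most $n$ points, and Lemma \ref{LemmaWeighted} (2) applies to it.

Choose $\rho < \rho' < 1$ and a continuous function $f \colon [-1,1] \to [0,1]$ which vanishes on $[-\rho', \rho']$ and satisfies $f(1) = 1$.
Put $y = f(b)$.
Since $f(t)^2 \le (t/\rho')^{2p}$, we have $\|y(\delta_x \otimes \eta)\| \le (\rho/\rho')^p \|\eta\|$ in the above situation.

For $s, t \in X$, let $y_{s,t} \in B$ be the $(s,t)$-entry of $y$ with respect to the second factor.
It is zero unless $s$ and $t$ lie in the same $W_k$.
It belongs to $\prod_n \mathbb{B}(\ell_2 W_n)$, and $y_{s,t}^* = y_{t,s}$.
Since $p$ was arbitrary, the countably many operators $y_{s,t}$, $s, t \in W$, satisfy the hypothesis of Lemma \ref{LemmaSigns}.
Take $\sigma$ from that lemma, extend it by $1$ to $X$, and put
\[
z = y\, (\sigma \otimes \sigma)\, y \in B \otimes B.
\]
Each entry $z_{s,t} = \sum_u \sigma(u)\, y_{s,u}\, \sigma\, y_{u,t}$ is a finite sum of compact operators.
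Since the second factor acts faithfully on $\ell_2 X$, the image of $z$ in $(B/\K) \otimes B$ is zero.

Both $y$ and $\sigma \otimes \sigma$ fix $\Xi_n$.
Hence an accumulation point $\Omega$ of the states $\langle \,\cdot\, \Xi_n, \Xi_n \rangle$ satisfies $\Omega(z) = 1$.
For $g \in \G$, we have
\[
\|(g \otimes 1)\Xi_n\|^2 = \sum_{x \in W_n} \xi_n(x)^2 \|g \delta_x\|^2 \longrightarrow 0,
\]
because the sets $W_n$ are disjoint.
Thus $\Omega$ vanishes on $\G \otimes B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremSplit}]
If $X$ has property A, then $B/J$ is nuclear, and (2) holds.
The implications $(2) \Rightarrow (3) \Rightarrow (4)$ were recalled in Section \ref{SectionPreliminary}.
Suppose that $X$ does not have property A, and take $z$ from Proposition \ref{PropositionWitness}.
Since $\K \subseteq J$, its image in $(B/J) \otimes B$ is zero.
Since $J \subseteq \G$, it does not belong to $J \otimes B$.
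So (4) fails.
\end{proof}

\section{Construction of the expander sequence}\label{SectionRandom}

Fix $d \ge 3$.
From now on all graphs have degree at most $d$, so a ball of radius $r$ has at most $d^{r+1}$ vertices.

\subsection{Operators with matrix coefficients}
A \emph{coefficient set} is a finite set $F$ of contractions in some $\M_k$, closed under adjoints, whose entries lie in $\mathbb{Q} + i\mathbb{Q}$.
There are countably many coefficient sets.
An \emph{$(R,F)$-operator} on a graph $G$ is a self-adjoint operator $H$ on $\ell_2(G; \C^k)$ whose entries $H(x,y)$ belong to $F \cup \{0\}$ and vanish when the distance of $x$ and $y$ exceeds $R$.
Its norm is at most $d^{R+1}$.

If $G$ is finite, we may regard $\eta \in \ell_2(G; \C^k)$ as a rectangular matrix.
Then $\|\eta\|$ is its Hilbert--Schmidt norm.
We call its rank the \emph{rank} of $\eta$, and we denote its operator norm by
\[
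\|\eta\|_\op = \sup_{\|w\| = 1} \Big( \sum_x |\langle \eta(x), w \rangle|^2 \Big)^{1/2} \le \|\eta\|.
\]
If $\sharp(F) \le N$, then $H$ is a sum of at most $N$ elementary tensors, each of norm at most $d^{R+1}$.
Therefore
\begin{equation}\label{EqRank}
\mathrm{rank}(H\eta) \le N\, \mathrm{rank}(\eta), \qquad \|H\eta\|_\op \le N d^{R+1} \|\eta\|_\op.
\end{equation}

\subsection{Random regular graphs}
We use the configuration model.
For even $n$, attach $d$ half-edges to each of $n$ vertices and match the half-edges uniformly at random.
Call the resulting multigraph $G$.
We say that an event holds \emph{with high probability} if its probability tends to $1$ as $n \to \infty$.
The first lemma is standard.

\begin{lemma}\label{LemmaSparse}
For every $\beta > 0$, there exists $\gamma > 0$ such that, with high probability, every set of $s \le \gamma n$ vertices spans at most $(1 + \beta)s$ edges.
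\end{lemma}

\begin{proof}
Let $s \le n/2$ and $t = \lceil (1 + \beta)s \rceil$.
There are at most $2^{ds}(ds)^t$ ways to choose $t$ disjoint pairs among the half-edges at $s$ given vertices.
Each choice is realized with probability at most $(dn/2)^{-t}$.
So the probability that some $s$ vertices span $t$ edges is at most
\[
\binom{n}{s} 2^{ds} (2s/n)^{(1+\beta)s} \le \left( 2^{d+1} \mathrm{e}\, (2s/n)^\beta \right)^s.
\]
For small $\gamma$, the sum over $1 \le s \le \gamma n$ tends to $0$.
\end{proof}

Let $q$ be a natural number, $F \subseteq \M_k$ a coefficient set, and $S$ a set of edges of $G$.
Denote by $G \setminus S$ the graph obtained by deleting these edges.
For $\eta \in \ell_2(G; \C^k)$ and vertices $x, y$, define
\[
\cor_\eta(x,y) = \max |\langle c\, \eta(u), \eta(u') \rangle|,
\]
where $c \in F$, and $u$ and $u'$ are within distance $q$ of $x$ and $y$, respectively, in $G \setminus S$.
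This is symmetric in $x$ and $y$.
For an edge $e$ with endpoints $x, y$, we write $\cor_\eta(e)$.
The important point in the next lemma is that $\delta(q)$ does not depend on $k$.

\begin{lemma}\label{LemmaDecorrelation}
For every $q$, there exists $\delta(q) > 0$ such that for every coefficient set $F$ with $\sharp(F) \le q$, the following condition holds with high probability.

\smallskip
\noindent $\mathrm{D}(q,F)$\textup{:}
Let $S$ be a set of edges, $H$ a $(q,F)$-operator on $G \setminus S$, and $t > 0$.
Suppose that the spectral subspace $\W$ of $H$ for $\mathbb{R} \setminus [-t,t]$ has dimension at most $\delta(q) n$.
If $\eta \in \W$, $\|\eta\| \le 1$, and $\|\eta\|_\op \le \delta(q)$, then $\cor_\eta(e) \le 1/(qn)$ for all but at most $n/q$ edges $e \in S$.
\end{lemma}

\begin{proof}
Put $K = d^{q+1}$, and let $0 < \delta < 1$ be chosen below.
Fix a set $\Sigma$ of half-edges; there are $2^{dn}$ choices.
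Condition on the event that $\Sigma$ is the set of half-edges of a set $S$ of edges, and on the matching outside $\Sigma$.
Then $G \setminus S$ is determined, and $S$ is a uniformly random matching of $\Sigma$.

There are at most $(q+1)^{Kn}$ choices for $H$, and at most $nk + 1$ choices for $\W$ given $H$.
For each $\W$ of dimension at most $\delta n$, fix a $\delta$-net in its unit ball with at most $(3/\delta)^{2\delta n} \le \mathrm{e}^{3n}$ points.
All these data depend only on $G \setminus S$.

Let $\eta'$ be a point of a net with $\|\eta'\|_\op \le 2\delta$.
Call a pair of half-edges in $\Sigma$, at vertices $x$ and $y$, \emph{correlated} if $\cor_{\eta'}(x,y) > 1/(2qn)$.
For each $c \in F$, we have $\sum_{u,u'} |\langle c\, \eta'(u), \eta'(u') \rangle|^2 \le 4\delta^2$.
So at most $16 q^3 \delta^2 n^2$ triples $(c,u,u')$ give a value greater than $1/(2qn)$.
Hence there are at most $\kappa n^2$ correlated pairs, where $\kappa = 16 q^3 d^2 K^2 \delta^2$.

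Put $l = \lceil n/(2q) \rceil$.
Any $l$ given disjoint pairs in $\Sigma$ all belong to $S$ with probability at most $1/(2l-1)!! \le 1/l!$.
If $4\mathrm{e}^2 q^2 \kappa \le 1$, the probability that $S$ contains $l$ correlated pairs is therefore at most
\[
\frac{(\kappa n^2)^l}{(l!)^2} \le \left( \frac{\mathrm{e}^2 \kappa n^2}{l^2} \right)^l \le (4\mathrm{e}^2 q^2 \kappa)^{n/(2q)}.
\]
Choose $\delta = \delta(q)$ so small that
\[
2^d (q+1)^K \mathrm{e}^3 (4\mathrm{e}^2 q^2 \kappa)^{1/(2q)} < 1, \qquad 8 q^2 dK\delta \le 1.
\]
By the union bound, with high probability, for all $S$, $H$, $\W$, and $\eta'$ as above, fewer than $n/(2q)$ edges of $S$ are correlated.

Now take $\eta$ as in $\mathrm{D}(q,F)$ and a point $\eta'$ of the net with $\|\eta - \eta'\| \le \delta$.
Then $\|\eta'\|_\op \le 2\delta$.
Each vertex is within distance $q$ of an endpoint of at most $dK$ edges.
By the Cauchy--Schwarz inequality,
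\[
\sum_{e \in S} |\cor_\eta(e) - \cor_{\eta'}(e)| \le dK \|\eta - \eta'\| (\|\eta\| + \|\eta'\|) \le 2dK\delta.
\]
So the difference exceeds $1/(2qn)$ on at most $4qdK\delta n \le n/(2q)$ edges.
The lemma follows.
\end{proof}

\subsection{Choice of the sequence}\label{SubsectionChoice}
For each fixed $m$, the probability that $G$ has girth greater than $m$ tends to a positive number \cite{Bollobas80}.
There is a constant $h > 0$ such that the probability that $G$ is simple and has Cheeger constant less than $h$ tends to $0$ \cite{Bollobas88}.
Lemma \ref{LemmaSparse} for rational $\beta$ and Lemma \ref{LemmaDecorrelation} give countably many conditions which hold with high probability.
Imposing the first $m$ of them at the $m$-th step, we obtain simple connected $d$-regular graphs $X_m$, with $n_m$ vertices, such that:
\begin{itemize}
\item[(a)] The graphs $X_m$ form an expander sequence, and their girths tend to infinity.
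\item[(b)] For every $\beta > 0$, there exists $\gamma > 0$ such that for all large $m$, every set of $s \le \gamma n_m$ vertices of $X_m$ spans at most $(1+\beta)s$ edges.
\item[(c)] For every $q$ and every coefficient set $F$ with $\sharp(F) \le q$, the graph $X_m$ satisfies $\mathrm{D}(q,F)$ for all large $m$.
\end{itemize}
We fix this sequence for the rest of the paper.

\section{Eigenvectors beyond the norm on the tree}\label{SectionEigen}

\subsection{Lifting to the universal cover}
Let $H$ be an $(R,F)$-operator on a graph $G = X_m$ of girth greater than $2R$, where $R \ge 1$.
Let $\T$ be the universal cover of $G$.
For $\tilde{x}, \tilde{y} \in \T$ over $x, y$, put $\wt{H}(\tilde{x}, \tilde{y}) = H(x,y)$ if their distance is at most $R$, and $\wt{H}(\tilde{x}, \tilde{y}) = 0$ otherwise.
This is an $(R,F)$-operator on $\T$.
A function $\xi$ on $G$ lifts to a bounded function $\tilde{\xi}$ on $\T$, and $\wt{H}\tilde{\xi}$ is the lift of $H\xi$.

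For a set $S$ of edges of $G$, define $H_S$ by replacing $H(x,y)$ with $0$ whenever the geodesic from $x$ to $y$ uses an edge of $S$.
It is an $(R,F)$-operator on $G \setminus S$.
We use the same notation on $\T$.
There, $\wt{H}_S$ is the direct sum of the compressions of $\wt{H}$ to the components of $\T \setminus S$, so $\|\wt{H}_S\| \le \|\wt{H}\|$.

Let $N_r(e)$ be the set of vertices within distance $r$ of an endpoint of an edge $e$.
Let $\|\xi\|_{e,r}$ be the $\ell_2$-norm of the restriction of $\xi$ to $N_r(e)$.
Both on $G$ and on $\T$, we have
\begin{equation}\label{EqCut}
|\langle (H - H_S)\xi, \xi \rangle| \le 2d^{R+1} \sum_{e \in S} \|\xi\|_{e,R}^2,
\qquad
\sum_e \|\xi\|_{e,r}^2 \le d^{r+2} \|\xi\|^2.
\end{equation}

\begin{lemma}\label{LemmaTree}
Given $R$ and $\epsilon > 0$, there exist $D$, $\gamma > 0$, and $m_0$ such that for all $m \ge m_0$, all $F$, and all $(R,F)$-operators $H$ on $X_m$, the following hold.
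\begin{enumerate}
\item There is a unit vector $\xi$ supported on at most $D$ vertices of $X_m$ with $\|\wt{H}\| \le |\langle H\xi, \xi \rangle| + \epsilon$.
\item Every unit vector $\xi$ supported on at most $\gamma n_m$ vertices satisfies $|\langle H\xi, \xi \rangle| \le \|\wt{H}\| + \epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $C = 2d^{2R+3}$.

(1) Choose a root of $\T$ and an integer $l > C/\epsilon$.
Let $S_i$ be the set of edges whose distance from the root is congruent to $i$ modulo $l$.
By \eqref{EqCut}, for each unit vector $\zeta$ on $\T$, some $i$ satisfies $|\langle (\wt{H} - \wt{H}_{S_i})\zeta, \zeta \rangle| \le C/l$.
Hence $\|\wt{H}\| \le \max_i \|\wt{H}_{S_i}\| + C/l$.
The components of $\T \setminus S_i$ have diameter at most $2l$.
If the girth exceeds $2l + R$, the compression of $\wt{H}$ to a component is a copy of a compression of $H$ to at most $d^{2l+1}$ vertices.

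(2) Take $\beta = \epsilon/(2C)$, and assume that the girth is at least $1/\beta$.
Give each edge the weight $w(e) = \|\xi\|_{e,R}^2$.
The edges of positive weight have at most $d^{R+2}\gamma n_m$ endpoints.
For small $\gamma$ and large $m$, condition (b) applies to every set of these endpoints.

Build a forest by going through the edges of positive weight in order of decreasing weight, keeping each edge which creates no cycle.
Let $S$ be the set of all edges of $X_m$ outside this forest.
For each $t \ge 0$, the forest restricts to a spanning forest of the graph $\{w > t\}$.
Consider a component of this graph with $s$ vertices which is not a tree.
Then $s \ge 1/\beta$, and it has between $s$ and $(1+\beta)s$ edges.
At most $\beta s + 1 \le 2\beta s$ of them lie in $S$.
Thus $\sharp(S \cap \{w > t\}) \le 2\beta\, \sharp\{w > t\}$.
Integrating over $t$ gives $\sum_{e \in S} w(e) \le 2\beta \sum_e w(e)$.
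By \eqref{EqCut}, we obtain $|\langle (H - H_S)\xi, \xi \rangle| \le \epsilon$.
Each component of $X_m \setminus S$ is a tree and lifts to $\T$.
So $H_S$ is a direct sum of compressions of $\wt{H}$, and $\|H_S\| \le \|\wt{H}\|$.
\end{proof}

\subsection{The main estimate}
For a coefficient set $F$, let $F^{(\ell)}$ be the set of products of at most $\ell$ elements of $F$, including the identity.
It is a coefficient set with at most $(\sharp(F) + 1)^\ell$ elements.

\begin{definition}
Fix $R$ and $N$.
For each $j$, let $F_j \subseteq \M_{k_j}$ be a coefficient set with at most $N$ elements, and let $H_j$ be an $(R,F_j)$-operator on $X_{m_j}$.
The sequence $(H_j)$ is \emph{admissible} if $X_{m_j}$ has girth greater than $2R + jk_j$ and satisfies $\mathrm{D}(q, F_j^{(\ell)})$ whenever $(N+1)^\ell \le q \le j$.
\end{definition}

By (a) and (c), this holds as soon as each $m_j$ is large enough in terms of $j$ and $F_j$.
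Fix a free ultrafilter on $\mathbb{N}$.
All limits in $j$ are taken along it, and $o(1)$ denotes a quantity with limit $0$.

\begin{proposition}\label{PropositionMain}
Let $(H_j)$ be admissible, and let $\lambda$ be a real number with $|\lambda| > \lim \|\wt{H}_j\|$.
Let $\xi_j$ be unit vectors with $\lim \|(\lambda - H_j)\xi_j\| = 0$.
\begin{enumerate}
\item If $U_j \subseteq X_{m_j}$ and $\lim \sharp(U_j)/n_{m_j} = 0$, then $\lim \|P_{U_j}\xi_j\| = 0$.
\item We have $\lim \|\xi_j\|_\op > 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the ultraproduct of the Hilbert spaces, $(H_j)$ defines a self-adjoint operator, and $(\xi_j)$ is an eigenvector with eigenvalue $\lambda$.
The vectors whose supports have density tending to $0$ form an invariant subspace.
By Lemma \ref{LemmaTree} (2), the operator has norm at most $\lim \|\wt{H}_j\|$ on the closure of this subspace.
So $(\xi_j)$ is orthogonal to it, which proves (1).

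For (2), suppose that $\lim \|\xi_j\|_\op = 0$.
We drop the index $j$ and write $G = X_{m_j}$ and $n = n_{m_j}$.
Choose $\lim \|\wt{H}\| < \theta_1 < \theta_2 < |\lambda|$ and put $\tau = \theta_1/|\lambda|$.
We may assume that $\|\wt{H}\| \le \theta_1$.
The letter $C$ denotes constants depending only on $d$, $R$, $N$, $\lambda$, $\theta_1$, and $\theta_2$.
Further dependence is shown by subscripts.
Since the girth tends to infinity, we identify neighborhoods of bounded radius in $G$ with their lifts.

For an edge $e$ of $\T$, write $\wt{H}_e = \wt{H}_{\{e\}}$ and define
\[
V_e = \wt{H} - \wt{H}_e, \quad
\Gamma = (\lambda - \wt{H})^{-1}, \quad
\Gamma_e = (\lambda - \wt{H}_e)^{-1}, \quad
\eta_e = \tilde{\xi} - \Gamma_e V_e \tilde{\xi}.
\]
The matrix $V_e$ is supported on $N_R(e)^2$.
So $\eta_e$ is well defined, and $\|\eta_e\|_{e,r} \le C\|\xi\|_{e,r}$ for $r \ge R$.
These constructions commute with deck transformations.
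Sums over $e$ are taken over the edges of $G$, with one lift chosen for each.

\medskip
\noindent\emph{Step 1. The two sides of $\eta_e$ are uncorrelated.}
Fix $r \ge R$ and $\ell \ge 1$.
Let $\chi(e)$ be the maximum of $|\langle c\, \eta_e(u), \eta_e(u') \rangle|$ over $c \in F^{(\ell)}$ and $u, u' \in N_r(e)$ on opposite sides of $e$.
We claim that
\begin{equation}\label{EqStepOne}
\sum_e \chi(e) = o(1).
\end{equation}

Fix a bounded continuous real function $\varphi$ equal to $(\lambda - t)^{-1}$ on $[-\theta_2, \theta_2]$.
Then $\Gamma_e = \varphi(\wt{H}_e)$.
Let $0 < \epsilon < 1$, and choose a polynomial $p$ within $\epsilon$ of $\varphi$ on $[-d^{R+1}, d^{R+1}]$.
Color the edges of $G$ so that the sets $N_{r + R(2 + \deg p)}(e)$ are disjoint for edges of the same color.
The number of colors can be taken independent of $j$.
For a color class $S$, put
\[
\eta_S = \xi - \varphi(H_S)(H - H_S)\xi.
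\]
The vector $(H - H_S)\xi$ is the sum of the disjointly supported vectors $V_e \tilde{\xi}$, $e \in S$.
On $N_r(e)$, the vector $p(H_S)(H - H_S)\xi$ agrees with $p(\wt{H}_e)V_e\tilde{\xi}$.
Replacing $\varphi$ by $p$ in $\eta_S$ and in $\eta_e$, we obtain
\[
\sum_{e \in S} \|\eta_S - \eta_e\|_{e,r}^2 \le 4\epsilon^2 \sum_{e \in S} \|V_e\tilde{\xi}\|^2 \le C\epsilon^2 \sum_{e \in S} \|\xi\|_{e,R}^2.
\]

The function $\psi(t) = 1 - (\lambda - t)\varphi(t)$ vanishes on $[-\theta_2, \theta_2]$.
The vector $\eta_S' = \psi(H_S)\xi$ has norm at most $C$, and
$\eta_S - \eta_S' = \varphi(H_S)(\lambda - H)\xi$ has norm $o(1)$.
For $e \in S$, put $\Delta_e = \|\eta_S' - \eta_e\|_{e,r}$.
Summing over the colors and using \eqref{EqCut}, we obtain
\begin{equation}\label{EqDelta}
\sum_e \Delta_e^2 \le C\epsilon^2 + o(1).
\end{equation}
The constant $C$ here does not depend on $\epsilon$.

We check the hypotheses of Lemma \ref{LemmaDecorrelation} for $\eta_S'$.
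By \eqref{EqRank} and polynomial approximation of $\psi$, we have $\|\eta_S'\|_\op = o(1)$.
The vector $\eta_S'$ belongs to the spectral subspace $\W$ of $H_S$ for $\mathbb{R} \setminus [-\theta_2, \theta_2]$.
Let $s$ be the largest integer such that $2sR$ is less than the girth.
For a vector $\zeta$ supported on one vertex, $\|H_S^s \zeta\|$ can be computed on $\T$, and is at most $\theta_1^s \|\zeta\|$.
Since the girth exceeds $jk$,
\[
\frac{\dim \W}{n} \le \frac{\mathrm{Tr}(H_S^{2s})}{n\, \theta_2^{2s}} \le k \left( \frac{\theta_1}{\theta_2} \right)^{2s} = o(1).
\]
Hence, for every fixed large $q$, condition $\mathrm{D}(q, F^{(\ell)})$ applies to a fixed multiple of $\eta_S'$ for all $j$ in a set of the ultrafilter.
Let $q$ tend to infinity slowly with $j$.
We obtain $S' \subseteq S$ such that
\[
\sharp(S') = o(1)\, n, \qquad \sum_{e \in S \setminus S'} \cor_{\eta_S'}(e) = o(1).
\]

For $e \in S$, no other edge of $S$ meets $N_r(e)$.
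Therefore
\[
\chi(e) \le \cor_{\eta_S'}(e) + \Delta_e \left( 2\|\eta_e\|_{e,r} + \Delta_e \right).
\]
We use this bound for $e \in S \setminus S'$.
For $e \in S'$, we use $\chi(e) \le C\|\xi\|_{e,r}^2$, whose sum over $S'$ is $o(1)$ by (1).
By \eqref{EqDelta} and the Cauchy--Schwarz inequality, $\lim \sum_e \chi(e) \le C_r \epsilon$.
Since $\epsilon$ is arbitrary, \eqref{EqStepOne} follows.

\medskip
\noindent\emph{Step 2. The contribution of a half-tree.}
From now on edges are oriented, and sums run over both orientations.
Let $Z = Z_e$ be the component of $\T \setminus \{e\}$ containing the head of $e$.
Let $L_r(e)$ be the set of vertices outside $Z$ at distance $r$ from the tail of $e$.
Define
\[
w_e = [\wt{H}, P_Z]\tilde{\xi} = V_e P_Z \tilde{\xi} - V_e P_{Z^c} \tilde{\xi}, \qquad \alpha_e = \Gamma w_e.
\]
The vector $w_e$ is supported on $N_R(e)$, and $\|w_e\| \le C\|\xi\|_{e,R}$.
We claim that for fixed $r \ge R$,
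\begin{equation}\label{EqStepTwo}
\sum_e \sum_{v \in L_r(e)} \left| \langle \alpha_e(v), \tilde{\xi}(v) - \alpha_e(v) \rangle \right| = o(1).
\end{equation}

The resolvent identity $\Gamma V_e \Gamma_e = \Gamma - \Gamma_e$ gives $\tilde{\xi} = \eta_e + \Gamma V_e \eta_e$.
Since $\Gamma_e$ commutes with $P_Z$ and $P_Z V_e = V_e P_{Z^c}$, it also gives
\[
\Gamma V_e P_Z \eta_e
= \Gamma V_e P_Z \tilde{\xi} - (\Gamma - \Gamma_e) V_e P_{Z^c} \tilde{\xi}
= \alpha_e + \Gamma_e V_e P_{Z^c} \tilde{\xi}.
\]
The last term is supported on $Z$.
Thus for $v \notin Z$,
\[
\alpha_e(v) = (\Gamma V_e P_Z \eta_e)(v), \qquad
\tilde{\xi}(v) - \alpha_e(v) = \eta_e(v) + (\Gamma V_e P_{Z^c} \eta_e)(v).
\]
The first expression involves only the values of $\eta_e$ on $Z$, and the second only those on $Z^c$.

Let $v \in L_r(e)$, and replace $\Gamma$ in these expressions by $\sum_{i < \ell} \lambda^{-i-1} \wt{H}^i$.
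Their inner product changes by at most $C\tau^\ell \|\xi\|_{e,r}^2$.
It becomes a linear combination of terms $\langle c\, \eta_e(u), \eta_e(u') \rangle$ with $c \in F^{(2\ell)}$ and $u, u' \in N_r(e)$ on opposite sides of $e$.
The absolute values of the coefficients add up to at most $C_{r,\ell}$.
By Step 1 for $2\ell$, the limit of the sum in \eqref{EqStepTwo} is at most $C_r \tau^\ell$.
Since $\ell$ is arbitrary, \eqref{EqStepTwo} follows.

\medskip
\noindent\emph{Step 3. Conclusion.}
Let $v \in \T$, and let $Y$ be the ball of radius $r$ around $v$.
The half-trees $Z_e$ with $v \in L_r(e)$ partition $\T \setminus Y$.
Put $\zeta = (\lambda - H)\xi$.
Then
\[
\sum_{e \colon v \in L_r(e)} w_e = -[\wt{H}, P_Y]\tilde{\xi} = (\lambda - \wt{H}) P_Y \tilde{\xi} - P_Y \tilde{\zeta},
\]
where this sum is over edges of $\T$.
Apply $\Gamma$, evaluate at $v$, and take the inner product with $\tilde{\xi}(v)$:
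\[
\|\tilde{\xi}(v)\|^2
= \sum_{e \colon v \in L_r(e)} \left( \|\alpha_e(v)\|^2 + \langle \alpha_e(v), \tilde{\xi}(v) - \alpha_e(v) \rangle \right)
+ \langle (\Gamma P_Y \tilde{\zeta})(v), \tilde{\xi}(v) \rangle.
\]
Sum this over one lift $v$ of each vertex of $G$.
The last term contributes at most $C_r\|\zeta\| = o(1)$.
The pairs $(v,e)$ modulo deck transformations can also be listed by first choosing an oriented edge $e$ of $G$ and then $v \in L_r(e)$.
By \eqref{EqStepTwo},
\[
1 = \sum_e \|P_{L_r(e)} \Gamma w_e\|^2 + o(1).
\]
The vector $\wt{H}^i w_e$ vanishes on $L_r(e)$ if $(i+1)R < r$.
The Neumann series for $\Gamma$ therefore gives $\|P_{L_r(e)} \Gamma w_e\| \le C\tau^{r/R}\|\xi\|_{e,R}$.
By \eqref{EqCut}, we obtain $1 \le C\tau^{2r/R}$, where $C$ does not depend on $r$.
For large $r$ this is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{TheoremRandom}}\label{SectionProof}

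Let $X = \bigsqcup X_m$ be the sequence chosen in Subsection \ref{SubsectionChoice}, and put $B = \Cu(X)$ and $Q = B/\K$.
Elements of $B$ are block diagonal, and $\K = \bigoplus_m \mathbb{B}(\ell_2 X_m)$.
The norm on $Q \otimes \M_k$ is the upper limit of the norms of the blocks.

\subsection{Exactness of the corona}
Let $a_1, \dots, a_N \in B$ be non-compact matrices with entries in $\{0,1\}$, with disjoint supports, and of propagation at most $R$.
Let $E$ be the span of their images in $Q$.
Such spaces form a directed family with dense union.
For $x = \sum_i a_i \otimes b_i \in E \otimes \M_k$, we have $\max_i \|b_i\| \le \|x\|$, because $b_i$ is an entry of infinitely many blocks.

Fix $\epsilon > 0$.
We claim that there exists $D$ such that for all $k$ and all contractions $b_1, \dots, b_N \in \M_k$,
\begin{equation}\label{EqExact}
\|x\| \le \epsilon + \sup_\phi \|(\phi \otimes \id)(x)\|,
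\end{equation}
where $\phi$ runs over the unital completely positive maps $Q \to \M_D$.
The algebra $\prod_\phi \M_D$ is nuclear.
So the claim shows that $\Phi = \bigoplus_\phi \phi$ satisfies the hypothesis of Proposition \ref{PropositionExact}, and that $Q$ is exact.

Suppose that \eqref{EqExact} fails for every $D$.
For $D = j$, take a counterexample $x$.
By continuity we may assume that the $b_i$ have entries in $\mathbb{Q} + i\mathbb{Q}$.
Let $x_m$ be the block of $\sum_i a_i \otimes b_i$ on $X_m$, and put
\[
H^{(m)} = \begin{pmatrix} 0 & x_m \\ x_m^* & 0 \end{pmatrix}.
\]
This is an $(R,F_j)$-operator for a coefficient set $F_j \subseteq \M_{2k}$ which has at most $(N+1)^2$ elements and does not depend on $m$.

Write $\|H\|_{(j)}$ for the supremum of $|\langle H\xi, \xi \rangle|$ over unit vectors of rank at most $j$.
For large $m$, such a vector on $X_m$ lies in $L_m \otimes \C^{2k}$ for a $j$-dimensional subspace $L_m \subseteq \ell_2 X_m$.
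Any ultralimit of the compressions to $L_m \cong \C^j$ defines a unital completely positive map $Q \to \M_j$.
Hence
\[
\limsup_m \|H^{(m)}\|_{(j)} \le \sup_\phi \|(\phi \otimes \id)(x)\| < \limsup_m \|H^{(m)}\| - \epsilon.
\]
We can therefore choose $m_j$ so large that the operators $H_j = H^{(m_j)}$ form an admissible sequence and satisfy $\|H_j\|_{(j)} \le \|H_j\| - \epsilon$.

Let $\xi_j$ be a unit eigenvector of $H_j$ whose eigenvalue has modulus $\|H_j\|$, and let $\lambda$ be the limit of these eigenvalues.
A vector supported on $D$ vertices has rank at most $D$.
So Lemma \ref{LemmaTree} (1) gives
\[
\lim \|\wt{H}_j\| \le \lim \|H_j\|_{(j)} \le |\lambda| - \epsilon.
\]
In the ultraproduct, the sequences of bounded rank form an invariant subspace for $(H_j)$, by \eqref{EqRank}.
On its closure the operator has norm at most $|\lambda| - \epsilon$.
Thus the eigenvector $(\xi_j)$ is orthogonal to every bounded sequence of vectors of rank one.
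This means that $\lim \|\xi_j\|_\op = 0$, which contradicts Proposition \ref{PropositionMain} (2).
Statement (1) of Theorem \ref{TheoremRandom} is proved.

\subsection{The ghost ideal}
Let $P = \bigoplus_m P_m$ be the projection onto the functions which are constant on each $X_m$.
The Laplacian has a spectral gap, so $P \in B$.
The entries of $P_m$ are $1/n_m$, so $P$ is a ghost.
The ideal $I$ generated by $P$ satisfies $\K \subseteq I \subseteq \G$.

Let $g \in \G$ be self-adjoint with $\|g\| \le 1/2$, and let $0 < \epsilon < 1/2$.
Choose an $(R,F)$-operator $H = \bigoplus_m H^{(m)}$ on $X$, with $F \subseteq \C$, such that $\|g - H\| \le \epsilon$.
The compressions of $g$ to subsets of $X_m$ of bounded size tend to $0$.
By Lemma \ref{LemmaTree} (1), we have $\limsup_m \|\wt{H}^{(m)}\| \le \epsilon$.
Let $\Pi = \bigoplus_m \Pi_m$ be the spectral projection of $H$ for $\mathbb{R} \setminus [-2\epsilon, 2\epsilon]$.

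We first show that the ranks of $\Pi_m$ are bounded.
Suppose that they are not.
Then for each $j$ there are arbitrarily large $m_j$ such that the range of $\Pi_{m_j}$ contains orthonormal eigenvectors $v_1, \dots, v_j$ whose eigenvalues lie in an interval of length $1/j$.
Choose $m_j$ so that $H_j = H^{(m_j)} \otimes 1_{\M_j}$ is admissible, and put
\[
\xi_j = j^{-1/2} \sum_{i=1}^j v_i \otimes \delta_i.
\]
Then $\lim \|(\lambda - H_j)\xi_j\| = 0$ for some $\lambda$ with $|\lambda| \ge 2\epsilon$, while $\|\xi_j\|_\op = j^{-1/2}$.
This contradicts Proposition \ref{PropositionMain} (2).

It follows that $H\Pi$ is a finite sum of operators $\bigoplus_m \lambda_m v_m v_m^*$.
Here each $v_m$ is either zero or a unit eigenvector of $H^{(m)}$ with eigenvalue $\lambda_m$ and $|\lambda_m| > 2\epsilon$.
For $L > 0$, the set $U_{m,L} = \{ |v_m| > L/\sqrt{n_m} \}$ has at most $n_m/L^2$ points.
We have
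\[
\lim_{L \to \infty} \limsup_m \|P_{U_{m,L}} v_m\| = 0.
\]
Otherwise, taking $L = j$ and suitable large $m_j$ would contradict Proposition \ref{PropositionMain} (1).
Define $f \in \ell_\infty X$ by $f = \sqrt{n_m}\, (1 - P_{U_{m,L}}) v_m$ on $X_m$.
Modulo $\K$, the operator $f P f^*$ approximates $\bigoplus_m v_m v_m^*$ as $L \to \infty$.
Hence $H\Pi \in I$.

Since $\|g - H\Pi\| \le 3\epsilon$ and $\epsilon$ is arbitrary, we have $g \in I$.
Thus $\G = I$.
The full corner $P \G P = PBP$ is isomorphic to $\ell_\infty \mathbb{N}$.
This proves statement (2) of Theorem \ref{TheoremRandom}. \qed

\begin{proof}[Proof of Corollary \ref{CorollaryJust}]
Extend the graph metrics to a finite-valued metric on $X$ for which the distance from $X_m$ to its complement tends to infinity.
The uniform Roe algebra of this metric space is $B + \mathbb{K}(\ell_2 X)$.
It is not locally reflexive, by Theorem \ref{TheoremSplit}.
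Every non-zero ideal contains $\mathbb{K}(\ell_2 X)$, so the corresponding quotient is a quotient of the exact algebra $Q$.
\end{proof}

\section{Problems related to local splitting}\label{SectionProblems}

Theorem \ref{TheoremSplit} settles local splitting for the ideals between $\K$ and $\G$.
It does not classify all the locally split ideals.
By Wang and Zhang \cite{WZ}, every ideal of the uniform Roe algebra of a metric space of bounded geometry lies between a geometric ideal $I(U)$ and a ghostly ideal $\wt{I}(U)$, for an invariant open set $U \subseteq \beta X$.
The ideals $\K$ and $\G$ correspond to $U = X$.

\begin{problem}
Suppose that some ideal between $I(U)$ and $\wt{I}(U)$ gives a locally split extension.
Does it follow that $I(U) = \wt{I}(U)$?
\end{problem}

Theorem \ref{TheoremRandom} does not hold for all expanders.
For a box space of a non-amenable group, the quotients are nested, so the C$^*$-algebra generated by the translations embeds into the corona.
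That algebra is not exact, by the argument of \cite[Proposition 3.7.11]{BO}.

\begin{problem}
Characterize geometrically the spaces whose uniform Roe corona is exact.
Is there an explicit expander sequence with this property?
\end{problem}

\end{document}
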